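\documentclass[runningheads]{llncs}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\drop}{drop}

\begin{document}
\title{On the Size of Random Binary Trees with a Given Number of Fringe Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The minimal DAG of a binary tree has one node for each distinct fringe subtree. Its size is well understood when the tree is chosen at random. We solve the reverse problem, in which a minimal DAG with $n$ inner nodes is chosen uniformly at random and one asks for the size of the tree it represents. This had been done only for a special class of DAGs, and only on average.

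We show that the expected number of leaves is $\Theta(n^{-2/3}e^{\mu n^{1/3}})$ with $\mu=3(a_1'-a_1)\approx 3.9579433164$, where $a_1$ and $a_1'$ are the largest zeros of the Airy function and of its derivative. The typical size is much smaller: with high probability it is $e^{(\kappa+o(1))n^{1/3}}$, for a constant $0<\kappa<\mu$. Both results hold, with the same constants $\mu$ and $\kappa$, for ordered and for unordered trees.
\end{abstract}

\section{Introduction}

Every node of a rooted tree determines a \emph{fringe subtree}, formed by that node and everything below it. Storing each of these subtrees only once turns the tree into its \emph{minimal DAG}. This is the standard way to share common subexpressions \cite{FSS}, and it is used to compress both ordered and unordered XML data \cite{BLMN,LMR}. A DAG with $n$ inner nodes can represent a binary tree with anything from $n+1$ to $2^n$ leaves. There are two natural ways to ask where the typical case lies.

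The first is to choose the tree at random. Flajolet, Sipala and Steyaert \cite{FSS} found that a uniformly random binary tree with $n$ leaves has on average about $cn/\sqrt{\ln n}$ distinct fringe subtrees. Seelbach Benkner and Wagner \cite{SW20,SW22} proved that this also holds with high probability. They showed that the number of non-isomorphic fringe subtrees has the same order, with a smaller constant, and obtained bounds of order $n/\ln n$ for binary search trees. The exact constant for binary search trees was then determined by Wagner \cite{Wag24}.

The second is to choose the DAG at random, that is, to fix the number of fringe subtrees and let the size of the tree vary. Here even the counting problem is hard. Following work of Genitrini, Gittenberger, Kauers and Wallner \cite{GGKW}, it was shown by Elvey Price, Fang and Wallner \cite{EFW} that there are $\Theta(n!\,4^ne^{3a_1n^{1/3}}n^{3/4})$ minimal DAGs with $n$ inner nodes, where $a_1\approx-2.3381074105$ is the largest zero of the Airy function $\Ai$; see \cite{GW} for higher arities. Recently, Wallner \cite{Wal26} asked for the average size of the tree represented by a uniformly random compressed tree. He answered the question for DAGs whose depth-first spanning tree is a path, where the average is of order $n^{-1/4}e^{2\sqrt n}$ in the binary case. These DAGs form an exponentially small fraction of all minimal DAGs. To our knowledge, neither the average nor the typical size was known for the full class.

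We determine both. Let $X_n$ be the number of leaves of a random binary tree in one of the following models. In the first two, the one-node tree is not counted as a fringe subtree.
\begin{itemize}
\item The \emph{ordered model}: the tree is uniformly distributed among all ordered binary trees with exactly $n$ distinct fringe subtrees.
\item The \emph{unordered model}: the tree is uniformly distributed among all unordered binary trees with exactly $n$ non-isomorphic fringe subtrees.
\item The \emph{relaxed model}: the tree is obtained by unfolding a uniformly random rooted binary DAG with $n$ inner nodes, not necessarily minimal.
\end{itemize}
Let $a_1'\approx-1.0187929716$ be the largest zero of $\Ai'$.

\begin{theo}\label{thm:mean}
Let $\mu=3(a_1'-a_1)\approx3.9579433164$. In each of the three models,
\[
\Ex(X_n)=\Theta\big(n^{-2/3}e^{\mu n^{1/3}}\big).
\]
\end{theo}

\begin{theo}\label{thm:typ}
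There is a constant $\kappa$ with $0<\kappa<\mu$ such that, in each of the three models,
\begin{enumerate}
\item[(i)] $\Ex(\ln X_n)=\kappa n^{1/3}(1+o(1))$,
\item[(ii)] for every $s>0$ there is a $c>0$ such that, for all large $n$,
\[
\Prob\big(|\ln X_n-\kappa n^{1/3}|>sn^{1/3}\big)\le e^{-cn^{1/3}}.
\]
\end{enumerate}
\end{theo}

Thus almost every minimal DAG represents a tree with $N$ leaves by about $(\kappa^{-1}\ln N)^3$ nodes, whereas almost every tree with $N$ leaves needs $\Theta(N/\sqrt{\ln N})$ nodes. Since $\kappa<\mu$, the mean comes from very rare DAGs. In contrast to \cite{SW20}, forgetting the order of the children does not change the constants.

Theorem~\ref{thm:mean} rests on an exact identity, which replaces the size of the tree by $2^\ell$, where $\ell$ is the length of its leftmost path. It is related to Knuth's method of estimating the size of a tree from one random path \cite{Knuth}. In the lattice path encoding of \cite{EFW}, the factor $2^\ell$ turns an absorbing boundary into a reflecting one, which explains the appearance of $a_1'$. We then use upper and lower comparison sequences, as in \cite{EFW}.

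For Theorem~\ref{thm:typ} we cut the DAG into blocks of order $n^{2/3}$ nodes. A block converges to a Poisson network built on the Ferrari--Spohn diffusion \cite{FS}, which is known as a limit of area-tilted random walks \cite{ISV}. We then show that the number of paths is essentially a product over the blocks. The use of blocks, and the comparison with a size-biased law that gives $\kappa<\mu$, are inspired by the theory of directed polymers \cite{Comets}. The proof identifies $\kappa$ as a limit, but not in closed form.

\section{Preliminaries}

In a binary tree, every node has zero or two children. By a \emph{DAG} we mean a finite directed acyclic multigraph with one sink, in which every other (\emph{inner}) node has a left and a right outgoing edge. DAGs are considered up to isomorphism. Unfolding a DAG from a node $v$ gives a binary tree. Its number of leaves, written $|v|$ and called the \emph{size} of $v$, is the number of paths from $v$ to the sink. Let $\ell(v)$ be the length of the path from $v$ that always goes left. Let $\mathcal D_n$ be the set of DAGs with $n$ inner nodes and a unique source, the root. For $D\in\mathcal D_n$ we write $|D|$ and $\ell(D)$ for the values at the root, and $\sym(D)$ for the number of inner nodes whose two children coincide.

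In each model, $X_n$ is distributed as $|D|$, where $D\in\mathcal D_n$ is chosen with probability proportional to a weight $w(D)$:
\begin{itemize}
\item In the relaxed model, $w(D)=1$.
\item In the ordered model, $w(D)=1$ if no two inner nodes have the same ordered pair of children, and $w(D)=0$ otherwise.
\item In the unordered model, $w(D)=2^{\sym(D)-n}$ if no two inner nodes have the same unordered pair of children, and $w(D)=0$ otherwise.
\end{itemize}
The conditions on the children characterise minimal DAGs. The last weight is correct because an unordered minimal DAG has no nontrivial automorphism, and hence has exactly $2^{n-\sym}$ orderings.

We use the encoding of \cite{EFW}, phrased as a stack \emph{program}. Give the sink the number $0$, and number the inner nodes $1,\dots,n$ in the order in which a left-first depth-first search completes them. An edge leading to the sink or to a node that has already been completed is a \emph{pointer}, and its endpoint is its \emph{target}. The program has rounds $m=1,\dots,n$. Round $m$ pushes $j_m\ge0$ pointers with targets in $\{0,\dots,m-1\}$ onto a stack. It then replaces the top two cells by the new node $m$, which has these two cells as its children. The stack heights after the rounds satisfy
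\[
h_0=0,\qquad h_m=h_{m-1}+j_m-1\ge1,\qquad h_n=1.
\]
This is a bijection between $\mathcal D_n$ and all such programs, and $\ell(D)$ is the number of rounds $m$ with $h_m=1$. The weight $w(D)$ is a product of one factor for each round.

\begin{lemma}\label{lem:round}
After any $m-1$ rounds of nonzero weight, the total weight $w_m(j)$ of all ways to carry out round $m$ with $j$ pushes is
\[
\begin{array}{l|ccc}
 & j=0 & j=1 & j\ge2\\ \hline
\text{relaxed} & 1 & m & m^j\\
\text{ordered} & 1 & m & m^{j-2}(m^2-m+1)\\
\text{unordered}\ & \ 1/2\ & \ (m+1)/2\ & \ m^{j-2}(m^2-m+2)/2.
\end{array}
\]
\end{lemma}

\begin{proof}
If $j\le1$, one child of node $m$ is node $m-1$, which has no parent so far. The pair of children is therefore new. The two children coincide only if $j=1$ and the target of the pointer is $m-1$. If $j\ge2$, both children are freely chosen, except that $m-1$ of the $m^2$ ordered pairs, or of the $m(m+1)/2$ unordered pairs, are excluded in the two minimal models. In the unordered model, each permitted unordered pair has total weight~$1$. \qed
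\end{proof}

\begin{lemma}\label{lem:identity}
\begin{enumerate}
\item[(1)] In each model, $\sum_{D\in\mathcal D_n}w(D)\,|D|=\sum_{D\in\mathcal D_n}w(D)\,2^{\ell(D)}$.
\item[(2)] In the relaxed model, consider all partial programs that consist of $m\ge1$ rounds and any number of further pushes, and that end with $h$ cells. Summed over these programs, the total size of the $h$ cells equals the sum of $h\,2^{\#\{i\le m\,:\,h_i=1\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $n$, the case $n=0$ being trivial. Let $D'$ be the DAG generated by the left child of the root. Exchanging the two edges of the root preserves $w$. Indeed, no other node can have both children of the root as its children, since it is reachable from one of them. Hence $\sum w(D)|D|=2\sum w(D)|D'|$. Also $2^{\ell(D)}=2\cdot2^{\ell(D')}$.

If $D'$ has $k$ inner nodes, then the program of $D$ starts with that of $D'$, and continues with heights $h_i\ge2$ for $k<i<n$. By Lemma~\ref{lem:round}, the total weight of these continuations depends only on $k$ and $n$. So the claim follows from the induction hypothesis, applied to each $k<n$.

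(2) By depth-first search, these programs correspond to DAGs with $m$ inner nodes and an $h$-tuple $(v_1,\dots,v_h)$ of nodes from which everything is reachable. Permuting the tuple shows that $\sum|v_i|$, taken over all programs, does not depend on $i$. The program starts with that of the DAG generated by $v_1$, and the number of continuations depends only on the length of this initial part. By (1), we may therefore replace $|v_1|$ by $2^{\ell(v_1)}$. \qed
\end{proof}

For example, the three ordered trees with $n=2$ have sizes $3,3,4$, and their values of $2^\ell$ are $4,2,4$.

\section{The Average Size}

Let $p(d)=2^{-d-2}$ for $d\ge-1$, and $p(d)=0$ otherwise. This is a probability distribution with moments $0,2,6$ of orders $1,2,3$. Put $\gamma=1/2$ in the unordered model and $\gamma=1$ otherwise, and define
\[
p_m(d)=p(d)\,\frac{w_m(d+1)}{\gamma\, m^{d+1}}=p(d)\Big(1+\frac{g(d)}m+O(m^{-2})\Big).
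\]
By Lemma~\ref{lem:round}, $g$ is bounded and the error is uniform in $d$. The mean $\bar g=\sum_dp(d)g(d)$ is $-1/4$ in the ordered model and $0$ in the other two.

For $\sigma\in\{1,2\}$ and $y\ge1$, let $u^\sigma_1(y)=p_1(y)$ and $u_m^\sigma=\mathcal K_mu_{m-1}^\sigma$, where
\[
(\mathcal K_mf)(y)=\sum_{x\ge1}\sigma^{[x=1]}f(x)\,(1-1/m)^x\,p_m(y-x).
\]
We have $\prod_{i\le m}i^{j_i}=m!\,m^{h_m}\prod_{2\le i\le m}(1-1/i)^{h_{i-1}}$ and $\sum_{i\le m}j_i=m+h_m$. Summing over all sequences of $m$ rounds with $h_m=y$, we obtain
\begin{equation}\label{eq:count}
\sum w\cdot\sigma^{\#\{i<m\,:\,h_i=1\}}=\gamma^m\,m!\,4^m(2m)^y\,u_m^\sigma(y).
\end{equation}

\begin{lemma}\label{lem:airy}
We have
\[
u_n^1(1)=\Theta\big(n^{\bar g}e^{3a_1n^{1/3}}\big),\qquad u_n^2(1)=\Theta\big(n^{\bar g-2/3}e^{3a_1'n^{1/3}}\big),
\]
and $\sup_yu_n^2(y)=O(e^{3a_1'n^{1/3}})$.
\end{lemma}

In the ordered and relaxed models, the first estimate is the main result of \cite{EFW}. The proof below covers all cases at once.

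\begin{proof}
Let $\lambda=a_1$ if $\sigma=1$ and $\lambda=a_1'$ if $\sigma=2$. Put
\[
F(z)=\Ai(\lambda+z),\qquad F_1(z)=\Big(\frac{z^2}6+\frac{\lambda z}2\Big)F(z)+(2-\sigma)F'(z),\qquad\theta=\bar g+\frac43-\sigma.
\]
These functions and all their derivatives are $O(e^{-z})$ on $\mathbb R$. From $F''=(z+\lambda)F$ one checks that
\begin{equation}\label{eq:F1}
F_1''-(z+\lambda)F_1=(\theta-\bar g)F+F'''-zF'/3.
\end{equation}
Write $\eps=m^{-1/3}$, $z=\eps y$, $f_m(y)=F(z)+\eps F_1(z)$ and $\Lambda_m=1+\lambda\eps^2+\theta\eps^3$.

We split $(\mathcal K_mf_{m-1})(y)$ into the sum over all $x\in\mathbb Z$, without the factor $\sigma^{[x=1]}$, and a boundary term. We have $(m-1)^{-1/3}=\eps(1+\eps^3/3+O(\eps^6))$. By Taylor's formula, the first part is, uniformly in $y\ge1$,
\[
F+\eps F_1+\eps^2(F''-zF)+\eps^3\big(F_1''-zF_1-F'''+zF'/3+\bar gF\big)+O(\eps^4).
\]
By \eqref{eq:F1}, this equals $\Lambda_mf_m(y)+O(\eps^4)$. The boundary term is
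\[
2^{-y-2}\big(B(f_{m-1})+O(\eps^3)\big),\qquad B(f)=2(\sigma-1)f(1)-\sum_{x\le0}2^xf(x).
\]
On a quadratic $b_0+b_1x+b_2x^2$, the functional $B$ takes the value $2(b_1-b_0)-6b_2$ if $\sigma=1$, and $4(b_1-b_2)$ if $\sigma=2$. Now expand $f_{m-1}$ at $0$. If $\sigma=1$, then $b_0$ and $b_1$ both equal $\eps F'(0)+O(\eps^2)$, and $b_2=O(\eps^2)$. If $\sigma=2$, then $b_1$ and $b_2$ both equal $\eps^2\lambda F(0)/2+O(\eps^3)$. Hence
\begin{equation}\label{eq:f}
(\mathcal K_mf_{m-1})(y)=\Lambda_mf_m(y)+O(\eps^4)+O(\eps^{\sigma+1}2^{-y}).
\end{equation}

To absorb these errors, take a smooth positive function $G$ with $G(z)=1$ for $|z|\ge1$ and $(G,G',G'')(0)=(2,-1,-10)$. Put $G_m(y)=G(\eps y)$ and $W=G''-(\lambda+\min(z,5))G$. Replace $(1-1/m)^x$ by the larger quantity $\exp(-\eps^2\min(\eps x,5))$ and repeat the computation. Since $G(0)>0$ and $G'(0)<0$, we get, for some $c>0$ and all large $m$,
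\begin{equation}\label{eq:G}
(\mathcal K_mG_{m-1})(y)\le\Lambda_mG_m(y)+\eps^2\big(W(z)+O(\eps)\big)-c\,\eps^{\sigma-1}2^{-y}.
\end{equation}
The function $W$ is negative near $0$ and is a negative constant for $z\ge5$, while $F>0$ on $(0,\infty)$. So there is a constant $C$ with $\sup_{z\ge0}(W-CF)<0$. Define
\[
v_m^\pm=A_m^\pm\,(f_m\pm\eps^{3/2}G_m),\qquad A_m^\pm=A_{m-1}^\pm\,(\Lambda_m\pm C\eps^{7/2}),\qquad A^\pm_{m_0}=1.
\]
If $m_0$ is large, \eqref{eq:f} and \eqref{eq:G} give $\mathcal K_mv_{m-1}^+\le v_m^+$ and $\mathcal K_mv_{m-1}^-\ge v_m^-$ for all $m>m_0$.

At time $m_0$, the sequence $v^+$ is bounded away from $0$, the sequence $v^-$ has finitely many positive terms, and $u^\sigma$ is positive and bounded. As $\mathcal K_m$ has nonnegative coefficients, it follows that $c'v_m^-\le u_m^\sigma\le C'v_m^+$ for all $m\ge m_0$, with positive constants $c',C'$. Finally, $A_m^\pm=\Theta(m^\theta e^{3\lambda m^{1/3}})$, and $v_m^\pm(1)/A_m^\pm$ is asymptotic to $2\eps F'(0)$ if $\sigma=1$ and to $F(0)$ if $\sigma=2$. \qed
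\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By Lemma~\ref{lem:identity}(1) and \eqref{eq:count}, $\Ex(X_n)=2u_n^2(1)/u_n^1(1)$. Now apply Lemma~\ref{lem:airy}. \qed
\end{proof}

\section{The Typical Size}

Until the last step of the proof of Theorem~\ref{thm:typ}, we work in the relaxed model. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-cn^{1/3}}$ for some $c>0$ and all large $n$. An estimate with error $o(n^{1/3})$ holds w.o.p.\ if it holds w.o.p.\ with error $sn^{1/3}$, for every fixed $s>0$.

By \eqref{eq:count}, a sequence $h$ of heights has probability
\begin{equation}\label{eq:law}
\frac1{u_n^1(1)}\prod_{m=1}^nM_m(h_{m-1},h_m),\qquad M_m(x,y)=p(y-x)(1-1/m)^x,
\end{equation}
where $0^0=1$ and $u_n^1(1)=\Theta(e^{3a_1n^{1/3}})$. Given $h$, the targets are independent, and each is uniform among the nodes that exist when its pointer is pushed. The \emph{free walk} is the unconstrained random walk with step distribution $p$.

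A node $u$ \emph{covers} a pointer if the pointer lies below $u$ in the depth-first tree. Suppose that $q$ is pushed in round $a$ into position $k$ of the stack. Then $u\ge a$ covers $q$ if and only if $h_u\le\min(k,h_a,\dots,h_{u-1})$. Let $\dep(q)$ be the number of nodes covering $q$, and put
\[
\rec(a,b)=\#\{u\in(a,b]:h_u=\min\nolimits_{[a,u]}h\},\qquad\drop(a,b)=h_a-\min\nolimits_{[a,b]}h.
\]
The number of nodes $u\le b$ covering $q$ lies between $\rec(a-1,b)$ and $1+\rec(a,b)$.

A \emph{chain} is a sequence of pointers in which the target of each pointer covers the next pointer. The rounds decrease strictly along a chain. A chain is \emph{complete} if its last target is the sink. A path from the root to the sink is determined by the pointers it uses, so $X_n$ is the number of complete chains.

\subsection{Sums over Blocks}

Fix a square number $K\ge9$. A \emph{block} is an interval of rounds $I=(m,m+KL]$ with $L\sim m^{2/3}$, so that $L\sqrt L\sim m$. Limits concerning one block are taken as $m\to\infty$ with $K$ fixed. With $a\le b$ and all extrema ranging over $[m,m+KL]$, let
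\[
\xi_I(s)=\frac{h_{m+\lfloor sL\rfloor}}{\sqrt L},\quad H(I)=\frac{\min h}{\sqrt L},\quad\Omega(I)=1+\frac{\max h-\min h+\max\rec(a,b)}{\sqrt L}.
\]
Note that $\Omega$ depends only on the increments of $h$.

Starting at $n$ and going backwards, cut the rounds into blocks until a bounded number of rounds is left. For a block with right endpoint $e$ we take $L=\lfloor e^{2/3}\rfloor$. Fix $\eta\in(0,1)$, let $n'$ be the smallest endpoint that is at least $\eta n$, and let $\mathcal B$ be the set of blocks in $(n',n]$. Then
\begin{equation}\label{eq:blocks}
|\mathcal B|\sim3(1-\eta^{1/3})\,n^{1/3}/K.
\end{equation}

\begin{lemma}\label{lem:ladder}
\begin{enumerate}
\item[(1)] For the free walk and every fixed $\theta$, $\Ex(e^{\theta\Omega})$ is bounded as $m\to\infty$.
\item[(2)] For the free walk, with probability tending to $1$, $|\rec(a,b)-2\drop(a,b)|\le L^{0.4}$ for all $m\le a\le b\le m+KL$.
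\item[(3)] There is a constant $A$ such that, under \eqref{eq:law}, w.o.p.\ $\dep(q)\le3h_a+An^{1/3}$ for all rounds $a$ and all pointers $q$ of round $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The free walk is recurrent and never steps down by more than one. So the decrements between its successive weak minima after time $a$ are independent and uniform on $\{0,1\}$. The sum of the first $\rec(a,b)$ of them is $\drop(a,b)$. By Hoeffding's inequality, the first $i$ of them sum to at most $i/3$ with probability at most $e^{-i/18}$.

(1) The exponential moments of $(\max h-\min h)/\sqrt L$ are bounded by Doob's inequality. The probability that $\max\rec(a,b)$ equals $i$ and exceeds $3(\max h-\min h)$ is at most $(KL+1)e^{-i/18}$. Sum this over $i\ge\sqrt L$.

(2) By (1), we may assume that $\max\rec(a,b)\le L^{0.7}$. Now apply Hoeffding's inequality and a union bound over $a$ and $i\le L^{0.7}$.

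(3) Since $\drop(a,n)\le h_a$, a violation has probability $O(ne^{-An^{1/3}/18})$ for the free walk. Passing to \eqref{eq:law} costs at most a factor $1/u_n^1(1)=O(e^{8n^{1/3}})$. \qed
\end{proof}

For an interval $J$ of rounds, let $Q_J=\prod_{i\in J}e^{-a_1i^{-2/3}}M_i$, viewed as an operator on $\ell^2(\{1,2,\dots\})$. Let $\Phi(x)=\Ai(a_1+x)/\Ai'(a_1)$, which has norm $1$ in $L^2(0,\infty)$, and put $\phi(x)=L^{-1/4}\Phi(x/\sqrt L)$. Let $a_1>a_2>\cdots$ be the zeros of $\Ai$.

\begin{lemma}\label{lem:gap}
Let $t>0$ be fixed, and let $J$ start at $m$ and have length $(t+o(1))L$. Then $\|Q_J\|\to1$, $\langle\phi,Q_J\phi\rangle\to1$ and $\|Q_J-\phi\phi^{\mathsf T}\|\to e^{-(a_1-a_2)t}$.
\end{lemma}

\begin{proof}
We use the local limit theorem and Liggett's invariance principle \cite{Liggett}: the free walk, conditioned on an endpoint at diffusive distance, converges after rescaling to a Brownian bridge. Together they show that $\sqrt L\,Q_J(\lceil x\sqrt L\rceil,\lceil y\sqrt L\rceil)$ converges for all $x,y>0$. By the Feynman--Kac formula, the limit is the kernel of $e^{t(\partial^2-x-a_1)}$ on $(0,\infty)$ with Dirichlet boundary condition. This self-adjoint operator has eigenvalues $e^{t(a_i-a_1)}$ and top eigenfunction $\Phi$.

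Split $J$ into two halves. On the first half, the heights are at least $x\sqrt L$ minus the oscillation of the walk. So the paths from $\lceil x\sqrt L\rceil$ have total weight $O(e^{-cx})$ there, by Lemma~\ref{lem:ladder}(1). All matrix entries for the second half are $O(1/\sqrt L)$. The same argument applies with the halves exchanged, so the rescaled kernel is $O(e^{-c(x+y)/2})$. The convergence therefore holds in $L^2((0,\infty)^2)$, and hence in operator norm. \qed
\end{proof}

Let $\mathbf P_I$ be the law on the heights of a block that is proportional to
\[
\phi(h_m)\prod_{i\in I}M_i(h_{i-1},h_i)\;\phi(h_{m+KL}),
\]
with independent uniform targets as before. We write $\mathbf E_I$ for its expectation. Under $\mathbf P_I$, the increments have a bounded density with respect to the free walk, because $\sum_x\phi(x)\phi(x+k)\le\|\phi\|^2$. So Lemma~\ref{lem:ladder}(2) also holds under $\mathbf P_I$.

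By Donsker's theorem, $\xi_I$ converges under $\mathbf P_I$ to the stationary Ferrari--Spohn diffusion $\xi$. Its law on $[0,K]$ has density
\[
\Phi(\xi(0))\,\Phi(\xi(K))\exp\Big(-\int_0^K(\xi+a_1)\Big)\,\mathbf 1\{\xi>0\}
\]
with respect to Brownian motion of variance $2$ started from Lebesgue measure. It is ergodic because $a_2<a_1$, and $\max_{[0,1]}\xi$ has finite moments of all orders.

Let $\psi(I)$ be a function of the heights of $I$ and of the targets of the pointers pushed in $I$. We call $\psi$ \emph{tame} if $\Ex(e^{|\psi|}\mid h)\le e^{C(\Omega+H)}$ for some $C\ge1$ that does not depend on $m$.

\begin{lemma}\label{lem:lln}
If $\psi$ is tame, then $\psi(I)$ is uniformly integrable under $\mathbf P_I$, and w.o.p.
\[
\sum_{I\in\mathcal B}\psi(I)=\sum_{I\in\mathcal B}\mathbf E_I\psi(I)+o(n^{1/3}).
\]
\end{lemma}

\begin{proof}
Let $|\theta|\le1/(2C)$. Define $Q_I^\theta$ like $Q_I$, but with the additional factor $\Ex(e^{\theta\psi}\mid h)$ on each path. By Jensen's inequality, $\Ex(e^{|\psi|/C}\mid h)\le e^{\Omega+H}$. Also $\prod_{i\in I}(1-1/i)^{h_{i-1}}\le e^{-H}$ for large $m$. So $Q_I^\theta$ is dominated entrywise by a convolution kernel, whose total mass is bounded by Lemma~\ref{lem:ladder}(1). Thus $\|Q_I^\theta\|=O(1)$, and likewise $\mathbf E_Ie^{|\psi|/C}=O(1)$. This gives uniform integrability, and
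\[
\langle\phi,Q_I^\theta\phi\rangle=\exp\big(\theta\,\mathbf E_I\psi+O(\theta^2)+o(1)\big).
\]

Choose an integer $b$ with $e^{-(a_1-a_2)bK}\le\theta^2$, and split $\mathcal B$ into $2b+1$ classes according to the index modulo $2b+1$. Fix a class $\mathcal C$. Given $h$, the values $\psi(I)$ are independent. By \eqref{eq:law}, $\Ex\exp(\theta\sum_{\mathcal C}\psi)$ is therefore at most a constant times the norm of the product of all block operators, with $Q_I^\theta$ in place of $Q_I$ for $I\in\mathcal C$.

Group each $I\in\mathcal C$ with its $b$ neighbours on either side. By Lemma~\ref{lem:gap}, such a group has norm at most $\langle\phi,Q_I^\theta\phi\rangle+O(\theta^2)+o(1)$. The blocks outside the complete groups contribute a factor $e^{o(n^{1/3})}$ in total. Hence
\[
\Ex\exp\Big(\theta\sum_{I\in\mathcal C}\big(\psi(I)-\mathbf E_I\psi(I)\big)\Big)\le\exp\big(O(\theta^2)|\mathcal C|+o(n^{1/3})\big),
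\]
where the $O$-constant does not depend on $b$. Given $s>0$, take $|\theta|$ small. Markov's inequality, for both signs of $\theta$, shows that w.o.p.\ the centred sum over $\mathcal C$ is at most $s|\mathcal C|$ in absolute value. Add up the $2b+1$ classes. \qed
\end{proof}

\subsection{Paths Within a Block}

We call the first $\sqrt KL$ rounds of a block its \emph{buffer} and the others its \emph{core}. Let $m'=m+\sqrt KL$. For a node $u$ of the core, let $\alpha(u)$ be the last $i\in[m',u)$ with $h_i<h_u$, or $m'$ if there is none. Then $u$ covers all pointers of the rounds in $(\alpha(u)+1,u]$, and no pointers of the rounds in $(m',\alpha(u)]$. We call $u-\alpha(u)$ the \emph{span} of $u$.

Fix $\delta\in(0,1/2)$. A node $u$ of the core is \emph{good} if its span is at least $\delta L$ and $\drop(u,m+KL)\ge\delta\sqrt L$. The second condition ensures that $u$ has at least $\delta\sqrt L$ ancestors in $I$. A pointer of $I$ is \emph{marked} if its target is a good node of $I$. Let
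\[
Y(I)=\ln\max_{q,q'}\#\{\text{chains from $q$ to $q'$}\},
\]
where $q,q'$ range over the marked pointers of $I$, possibly equal, and $Y(I)=0$ if there are none. All pointers of these chains and their targets lie in the core.

For a pointer $q$ of $I$, let $\dep_I(q)$ be the number of nodes of $I$ that cover it, and let $b(q)$ be the number of these that are not good. Put $\psi_1(I)=\sum_{q\in I}b(q)/m$.

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(1)] $Y$ and $\psi_1$ are tame.
\item[(2)] For all $\delta$ outside a countable set and all $K$, the pair $(\xi_I,Y(I))$ converges in distribution under $\mathbf P_I$ to a pair $(\xi,Y_K)$. For fixed $\delta$ we have $\Ex(Y_K^2)=O(K^2)$ as $K\to\infty$.
\item[(3)] $\limsup\mathbf E_I\psi_1(I)\le K\rho(\delta)+2\sqrt K\,\Ex\xi(0)$, where $\rho(\delta)$ does not depend on $K$ and tends to $0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

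\begin{proof}
(1) The rounds in $(a,b]$ contain $b-a+h_b-h_a$ pointers. So $I$ contains $P\le KL+\Omega\sqrt L$ pointers. We have $\dep_I(q)\le\min(KL,\Omega\sqrt L)$. Each good node is counted by $\rec(a,m+KL)$ for some $a$ in a grid of mesh $\lfloor\delta L/2\rfloor$. So the number $\Gamma$ of good nodes is at most $\min(KL,3K\Omega\sqrt L/\delta)$. Therefore, with absolute constants,
\begin{equation}\label{eq:basic}
\sum_{q\in I}\frac{\dep_I(q)}m=O(K\Omega),\qquad\frac{P\Gamma}m=O(K^2\Omega/\delta).
\end{equation}
In particular, $\psi_1$ is tame.

Consider the chains in $I$ whose last pointer is marked. There are $P$ choices for the first pointer, and the others form a set whose order is determined by their rounds. A further pointer $q$ is covered by the target of its predecessor with probability at most $\dep_I(q)/m$. The last pointer is marked with probability at most $\Gamma/m$. These conditions concern different pointers, so they are independent given $h$. Thus
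\begin{equation}\label{eq:first}
\Ex(e^{Y(I)}\mid h)\le1+\frac{P\Gamma}m\exp\Big(\sum_{q\in I}\frac{\dep_I(q)}m\Big),
\end{equation}
and $Y$ is tame.

(2) We first describe the limit. Given $\xi$, let $\nu$ be the measure on pairs $\sqrt K\le x<y\le K$ determined by
\[
\nu\{(x,y):x<s<y\le s'\}=2\big(\xi(s)-\min\nolimits_{[s,s']}\xi\big),\qquad\sqrt K<s<s'\le K.
\]
Equivalently, $\nu$ is twice the integral, over all levels, of the counting measure on the excursion intervals of $\xi$ above that level which end before time $K$, truncated at $\sqrt K$. It is finite on $\{y-x\ge\delta'\}$ for every $\delta'>0$.

Take a Poisson process of triples $(s,x,y)$ with intensity $\mathbf 1\{y<s\le K\}\,ds\,\nu(dx,dy)$. A triple is marked if $y-x\ge\delta$ and $\xi(y)-\min_{[y,K]}\xi\ge\delta$. In a chain, $(s,x,y)$ may be followed by $(s',x',y')$ if $x<s'<y$. Define $Y_K$ from these chains in the same way as $Y(I)$. We exclude the countably many $\delta$ for which, for some $K$, equality in one of the two marking conditions has positive $\Ex\nu$-measure.

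By Skorokhod's representation, we may assume that $\xi_I\to\xi$ uniformly and that the estimate of Lemma~\ref{lem:ladder}(2) holds. Rescale time by $i\mapsto(i-m)/L$. Place mass $1/\sqrt L$ at $(\alpha(u),u)$ for each node $u$ of the core. For $a>m'$, exactly $\rec(a,b)$ nodes satisfy $\alpha(u)<a<u\le b$. So these measures converge vaguely to $\nu$ on $\{x<y\}$. The rounds of the pointers, each with mass $1/L$, converge to Lebesgue measure. Each pointer independently hits each earlier node with probability $(1+o(1))L^{-3/2}$.

It follows that, for all but countably many $\delta'<\delta$, the pointers whose target lies in the core and has span at least $\delta'L$ converge to the finite Poisson process of triples with $y-x\ge\delta'$. Almost surely there are no ties in the conditions that define marks and chains. Hence the version of $Y(I)$ that uses only these pointers converges to the corresponding version of $Y_K$.

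It remains to let $\delta'\to0$. Consider chains with marked ends that use a target of span less than $\delta'L$. Such a target, if it covers a pointer of round $a$, is completed before round $a+\delta'L$. By the count that gave \eqref{eq:first}, the conditional expected number of these chains is asymptotically at most a finite function of $\xi$ times
\[
\int_0^K\big(\xi(s)-\min\nolimits_{[s,\min(s+\delta',K)]}\xi\big)\,ds.
\]
This tends to $0$ with $\delta'$, and the same bound holds for the Poisson process. The convergence follows.

In the limit, \eqref{eq:first} gives
\[
\Ex(e^{Y_K}\mid\xi)\le1+6K^2\delta^{-1}\max\nolimits_{[0,K]}\xi\cdot\exp\Big(2\int_0^K\xi\Big).
\]
The function $\ln^2(e+x)$ is concave for $x\ge0$. So Jensen's inequality and the stationarity of $\xi$ yield $\Ex(Y_K^2)=O(K^2)$.

(3) The pointers of the buffer contribute at most $2\int_0^{\sqrt K}\xi$ in the limit. Let $q$ be a pointer of round $a$ in the core. A node of $I$ that covers $q$ and is not good is either completed before round $a+\delta L$, or has $\drop(u,m+KL)<\delta\sqrt L$. By Lemma~\ref{lem:ladder}(2), there are at most $2\delta\sqrt L+O(L^{0.4})$ nodes of the second kind. By stationarity and uniform integrability, the claim holds with $\rho(\delta)=2\delta+2\Ex(\xi(0)-\min_{[0,\delta]}\xi)$. \qed
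\end{proof}

\subsection{Joining the Blocks}

\begin{proof}[Proof of Theorem~\ref{thm:typ}]
Let $\kappa^-$ be the supremum of all $c$ such that $\ln X_n\ge cn^{1/3}$ w.o.p. Let $\kappa^+$ be the infimum of all $c$ such that $\ln X_n\le cn^{1/3}$ w.o.p. Theorem~\ref{thm:mean} and Markov's inequality give $0\le\kappa^-\le\kappa^+\le\mu$. We bound both numbers in terms of $Y_K$, for a $\delta$ as in Lemma~\ref{lem:block}(2). Below, $o_K(1)$ tends to $0$ as $K\to\infty$ with $\delta$ and $\eta$ fixed.

\emph{The upper bound:} Let $N$ be the number of chains in $(n',n]$, including the empty one. Let $N_0$ be the number of complete chains in $[1,n']$. Then $X_n\le N(1+N_0)$.

The number $N_0$ is the total size of the stack cells after round $n'$. We bound it by Lemma~\ref{lem:identity}(2) and \eqref{eq:count}. Since $h_{n'}\le n$, this gives
\[
\Ex(N_0)\le\frac1{u_n^1(1)}\sum_{h=1}^nh\sum_{j=0}^{h-1}\Big(\frac{n'+1}{2n'}\Big)^j\,2u_{n'}^2(h-j)\cdot(M_{n'+1}\cdots M_n)(h,1).
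\]
By Lemma~\ref{lem:gap}, the last factor is at most $\exp(3a_1(n^{1/3}-n'^{1/3})+o(n^{1/3}))$. Lemma~\ref{lem:airy} and Markov's inequality now show that w.o.p.
\begin{equation}\label{eq:early}
\ln(1+N_0)\le\mu\eta^{1/3}n^{1/3}+o(n^{1/3}).
\end{equation}

Given a chain in $(n',n]$, delete in each block the pointers strictly between its first and its last marked pointer. We call the result a \emph{skeleton}. Each skeleton arises from at most $\prod_{I\in\mathcal B}e^{Y(I)}$ chains.

Let $q'$ be followed in a skeleton by a pointer $q$ of the block $I$. One of the following three cases occurs. Each imposes a condition on the target of $q'$, whose probability given $h$ we bound.
\begin{itemize}
\item $q'$ is an unmarked pointer of $I$. Its target covers $q$ and is not good, which has probability at most $b(q)/m$.
\item $q'$ and $q$ are the first and the last marked pointer of the chain in $I$. The probability that $q'$ is marked is at most $\Gamma/m$. This case occurs at most once in each block.
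\item $q'$ lies in a later block, or is the last marked pointer of the chain in $I$. Its target covers $q$, which has probability at most $\dep(q)/m$. This case occurs at most twice in each block.
\end{itemize}
There are $n+1$ pointers in all. So, given $h$, the expected number of skeletons is at most
\begin{equation}\label{eq:skel}
(n+2)\prod_{I\in\mathcal B}e^{\psi_1(I)}\Big(1+\frac{P\Gamma}m\Big)\Big(1+\sum_{q\in I}\frac{\dep(q)}m\Big)^2.
\end{equation}
By \eqref{eq:basic} and Lemma~\ref{lem:ladder}(3), w.o.p.\ the two brackets together contribute at most $(CK(\Omega+H))^5$ in every block, where $C$ depends only on $\delta$ and $\eta$. The function $\ln(\Omega+H)$ is tame, and its mean is asymptotically at most $\Ex\ln(1+3\max_{[0,K]}\xi)=O(\ln K)$. We apply Markov's inequality to the number of skeletons, and Lemma~\ref{lem:lln} to $Y$, $\psi_1$ and $\ln(\Omega+H)$. With \eqref{eq:blocks}, \eqref{eq:early} and Lemma~\ref{lem:block}, this gives
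\begin{equation}\label{eq:upper}
\kappa^+\le3(1-\eta^{1/3})\frac{\Ex(Y_K)}K+\mu\eta^{1/3}+3\rho(\delta)+o_K(1).
\end{equation}

\emph{The lower bound:} Cut the buffer of a block into $\sqrt K$ intervals $(a,a+L]$. Call such an interval \emph{fertile} if
\[
\min\nolimits_{[a,a+L/2]}h-\min\nolimits_{[a,a+L]}h\ge\sqrt L.
\]
It then contains at least $\sqrt L$ nodes that cover all pointers of its first half. Let $f(I)$ be the number of fertile intervals. Jointly with $Y(I)$, it converges to the corresponding number $f_K$ for $\xi$.

Call a block \emph{regular} if $\Omega\le L^{1/4}$ and at most $L^{3/4}$ of its pointers have their target in its core. Under $\mathbf P_I$, a block is regular with probability tending to $1$. In a regular block, the first half of each of the intervals above contains at least $L/3$ pointers. Moreover, each good node covers at least $\delta L/2$ pointers of the core whose targets lie before the core.

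We condition on $h$ and, for every block, on the set of its pointers with target in its core and on these targets. This determines $Y(I)$, $f(I)$ and regularity. The remaining targets are independent. Each of them is uniform on the earlier nodes (for a pointer of a buffer) or on the nodes before the core (for a pointer of a core).

Let $L_0\sim(\eta n)^{2/3}$ be the least value of $L$ in $\mathcal B$. We reveal the remaining targets block by block, forwards in time. We maintain a number $Z$ and a set $S$ of at least $\delta\sqrt{L_0}$ nodes before the current block, each of size at least $e^Z$. Initially $S=\{0,\dots,n'\}$ and $Z=0$.

Suppose that the current block is regular and $Y(I)>0$. Choose marked pointers $q,q'$ that attain the maximum in $Y(I)$, and let $u,u'$ be their targets. There are at least $e^{Y(I)}$ paths from $u$ to $u'$. The block \emph{succeeds} if $u'$ covers a pointer whose target lies in the buffer and covers a pointer with target in $S$. In that case $|u|\ge e^{Z+Y(I)}$. We then replace $S$ by the set of ancestors of $u$ in $I$, and $Z$ by $Z+Y(I)$. In all other cases, $S$ and $Z$ stay unchanged. At the end, $\ln X_n\ge Z$.

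Independently for each fertile interval, some pointer of its first half hits $S$ with probability at least
\[
1-(1-\delta\sqrt{L_0}/n)^{L/3}\ge c,
\]
where $c>0$ depends only on $\delta$ and $\eta$. Suppose that this happens for $k$ intervals. Then at least $k\sqrt L$ nodes of the buffer cover a pointer into $S$. The pointers covered by $u'$ miss all of them with probability at most $(1-k\sqrt L/n)^{\delta L/2}\le e^{-ck}$, after decreasing $c$ if necessary. So, whatever happened before, the block fails with probability at most $\beta^{f(I)}$, where $\beta=1-c(1-e^{-c})<1$ does not depend on $K$.

For fixed $R$, Azuma's inequality now shows that w.o.p.
\[
Z\ge\sum_{I\in\mathcal B}\min(Y(I),R)\,\big(1-\beta^{f(I)}\big)\,\mathbf 1\{I\text{ is regular}\}-o(n^{1/3}).
\]
The summand is bounded, hence tame. Applying Lemma~\ref{lem:lln} and letting $R\to\infty$, we obtain
\begin{equation}\label{eq:lower}
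\kappa^-\ge3(1-\eta^{1/3})\,\frac{\Ex\big(Y_K(1-\beta^{f_K})\big)}K.
\end{equation}

\emph{Existence and positivity of $\kappa$:} A unit interval is fertile for $\xi$ with positive probability. By ergodicity, $f_K\to\infty$ in probability as $K\to\infty$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:block}(2), $\Ex(Y_K\beta^{f_K})=o(K)$. So \eqref{eq:upper} and \eqref{eq:lower} give $\kappa^+\le\kappa^-+\mu\eta^{1/3}+3\rho(\delta)$. Letting $\delta,\eta\to0$, we find that $\kappa^+=\kappa^-$. We call the common value $\kappa$.

Now take $K=9$. With positive probability, the intervals $[0,1]$, $[3,4]$, $[4,5]$ and $[5,6]$ are all fertile for $\xi$. For each of the last three, say $[s,s+1]$, consider the pairs $(x,y)$ that satisfy the marking conditions and $x\le s$, $s+\frac12\le y\le s+1$. They form a set $E_s$ with $\nu(E_s)\ge1$. With positive probability, the Poisson process has a point in $(6,7)\times E_5$, two points in $(5,5.5)\times E_4$ and a point in $(4,4.5)\times E_3$. These form two chains with the same marked ends. So $Y_9\ge\ln2$ and $f_9\ge1$ with positive probability, and \eqref{eq:lower} gives $\kappa>0$.

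\emph{The inequality $\kappa<\mu$:} Fix $\eta$, $\delta$ and $K$ so that the last three terms of \eqref{eq:upper} add up to less than $\mu/2$. Let $\Xi$ be the total number of marked pointers in $\mathcal B$, and let $\bar\Xi=\Ex(\Xi\mid h)$.

By Lemma~\ref{lem:lln}, w.o.p.\ $\sum_{\mathcal B}(\Omega+H)=O(n^{1/3})$. Then every block of $\mathcal B$ has $P=O(L)$. Together with \eqref{eq:basic} and Lemma~\ref{lem:ladder}(3), this shows that w.o.p.
\[
\sum_{I\in\mathcal B}\sum_{q\in I}\frac{\dep(q)}m=O(n^{1/3}),\qquad\bar\Xi=O(n^{1/3}),\qquad\max_{I\in\mathcal B}\frac\Gamma m=O(n^{-1/3}).
\]
We restrict to such heights, and sort the complete chains into three classes according to their part in $(n',n]$.

First, the expected number of chains with $r=\lceil\sqrt n\,\rceil$ pointers in $(n',n]$ is at most $(n+1)\,O(n^{1/3})^{r-1}/(r-1)!\le e^{-\sqrt n}$. So w.o.p.\ no chain has more than $\sqrt n$ pointers there.

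Second, consider the chains with at most $sn^{1/3}$ marked pointers. Give each marked pointer a weight $\tau\in(0,1)$, and count as in \eqref{eq:skel}, but without deleting anything. Given $h$, the expected number of such chains in $(n',n]$ is at most
\[
\tau^{-sn^{1/3}}(n+2)\prod_{I\in\mathcal B}\Big(1+\sum_{q\in I}\frac{\dep(q)}m\Big)\exp\Big(\psi_1(I)+\tau\sum_{q\in I}\frac{\dep(q)}m\Big).
\]
Choose first $\tau$ and then $s$ small enough. By \eqref{eq:early} and the choice of $\eta,\delta,K$, w.o.p.\ there are at most $e^{2\mu n^{1/3}/3}$ complete chains in this class.

Third, let $X'$ count the remaining complete chains, and let $\mathcal E$ be the event that $\Xi\le\bar\Xi+sn^{1/3}/2$. By Chernoff's bound, $\mathcal E$ holds w.o.p. Condition on $h$ and on the targets of the pointers of one chain of this class. The chain supplies more than $sn^{1/3}$ marked pointers. The other pointers are marked independently, and their expected number of marks lies between $\bar\Xi-O(n^{1/6})$ and $\bar\Xi$. By Chernoff's bound again, $\mathcal E$ has conditional probability at most $e^{-cn^{1/3}}$, with $c>0$ independent of the chain. Summing over all possible chains and targets gives $\Ex(X'\mathbf 1_{\mathcal E})\le e^{-cn^{1/3}}\Ex(X_n)$. By Theorem~\ref{thm:mean}, w.o.p.\ $X'\le e^{(\mu-c/2)n^{1/3}}$. The three cases together show that $\kappa<\mu$.

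\emph{The other two models:} We have proved (ii) in the relaxed model. By \eqref{eq:count} and Lemma~\ref{lem:airy}, the ordered model is the relaxed model conditioned on an event of probability $\Theta(n^{-1/4})$. So (ii) holds there too.

By the same two results, the unordered model has density $O(2^{\sym(D)})$ with respect to the relaxed model. In the relaxed model, given $h$ and the earlier targets, the children of node $m$ coincide with probability at most $1/m$. Hence $\Ex(4^{\sym(D)})\le\prod_{m\le n}(1+3/m)=O(n^3)$, and (ii) follows from the Cauchy--Schwarz inequality.

Finally, (i) follows from (ii) in all three models, since $0\le\ln X_n\le n\ln2$. \qed
\end{proof}

\section{Open Problems}

The proof of Theorem~\ref{thm:typ} shows that $\kappa$ is the limit of $3\Ex(Y_K)/K$ as $K\to\infty$ and then $\delta\to0$, where one may take either the upper or the lower limit in $K$. Can $\kappa$ be expressed in terms of the Airy function, as $\mu$ can? More generally, it would be interesting to determine
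\[
\lim_{n\to\infty}n^{-1/3}\ln\Ex(X_n^\theta)
\]
for $\theta\neq0,1$, if this limit exists.

The logarithm of $X_n$ behaves like a sum of order $n^{1/3}$ weakly dependent terms. This suggests that its variance is of order $n^{1/3}$ and that it is asymptotically normal. A proof would need much finer control of the way in which paths pass from one block to the next.

\end{document}
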